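\documentclass[a4paper, 11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand\V{{\mathcal V}}
\newcommand\A{{\mathcal A}}
\newcommand\C{\mathbb{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The Waring Problem for Matrix Algebras: A Short Proof]{The Waring Problem for Matrix Algebras:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bre\v sar and \v Semrl proved that if a noncommutative polynomial $f$ takes a nonscalar value on $\A=M_n(\C)$, then two summands from $f(\A)-f(\A)$ suffice to represent any trace zero matrix. We give a short proof that uses only the Jordan normal form and the continuity of eigenvalues.
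\end{abstract}

\maketitle

\section{Introduction}

Hilbert's solution of Waring's problem says that the number of $k$th powers needed to represent a positive integer as their sum is bounded in terms of $k$ alone. The same kind of question can be asked in other algebraic structures. For groups, Larsen, Shalev, and Tiep \cite{LST} showed that two values of a given nontrivial word are enough to factor any element of a large finite non-abelian simple group. This paper concerns the corresponding problem for matrix algebras and noncommutative polynomials.

We first fix the terminology. Let $F$ be a field, let $\A=M_n(F)$, and let $f=f(X_1,\dots,X_m)$ belong to the free algebra $F\langle \mathcal X\rangle$ on $\mathcal X=\{X_1,X_2,\dots\}$. We write $f(\A)$ for the set of all values $f(A_1,\dots,A_m)$ with $A_i\in\A$, and $f(\A)-f(\A)$ for the set of differences of two values. The polynomial $f$ is an {\em identity} of $\A$ if all its values are zero. It is {\em central} if its values are scalar matrices, not all zero, and {\em $2$-central} if $f^2$ is central while $f$ is not.

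The problem was proposed by Bre\v sar \cite{B}, who represented trace zero complex matrices as sums of four elements of $f(\A)-f(\A)$. Bre\v sar and \v Semrl \cite{BS} then found the optimal number of summands. Our aim is to give simple proofs of their two main theorems.

\begin{theorem}\label{main}
Let $n\ge 2$ and $\A=M_n(\C)$. Suppose that $f\in\C\langle\mathcal X\rangle$ is not an identity of $\A$ and is not central for $\A$. Then each $A\in\A$ with $\tr A=0$ is a sum of two elements of $f(\A)-f(\A)$.
\end{theorem}

\begin{theorem}\label{main2}
Let $n>2$ and $\A=M_n(F)$, where $F$ has characteristic $0$. Suppose that $f$ is $2$-central for $\A$. Then some trace zero matrix in $\A$ is not a linear combination of two values of $f$, and so does not belong to $f(\A)-f(\A)$.
\end{theorem}

Such polynomials exist whenever $n=2q$ or $n=4q$ with $q$ odd \cite[Section 2]{KMR}, so the number two in Theorem \ref{main} is optimal. The later papers \cite{BS2, BV} need fewer values of $f$, but they assume that $n$ is large in terms of $f$. We know of no proof of Theorem \ref{main} other than the original one; see \cite{BM} for a recent survey.

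The original proof has two steps, and we keep this outline. One step is to find a value $B$ of $f$ with no eigenvalue of multiplicity greater than $\frac n2$. This is quoted from \cite[Theorem 3.8]{B}, whose proof draws on the theory of polynomial identities. We obtain $B$ directly, by evaluating $f$ along one explicit curve. The other step is to write a trace zero matrix as an alternating sum of four conjugates of $B$. In \cite{BS} this takes seven lemmas, which construct unitary matrices that control the commutants of certain projections, with cases depending on the spectrum of $B$ and the parity of $n$. We replace that construction by the telescoping identity \eqref{split}, which cuts the given matrix into $2\times2$ blocks.

The complete proof of Theorem \ref{main} is in Section \ref{s2}; it uses no result from \cite{B} or \cite{BS}. Section \ref{s3} proves Theorem \ref{main2} in a few lines. In Section \ref{s4}, which is not needed for either proof, we apply the method to answer two questions from \cite{BS} on linear combinations.

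\section{Proof of Theorem \ref{main}}\label{s2}

The proof consists of three lemmas. The first two give the linear algebraic Theorem \ref{orbit}, and the third provides a value of $f$ to which it applies.

Throughout, $n\ge2$, the $E_{ij}$ are the matrix units of $M_n(\C)$, and multiplicity means algebraic multiplicity. We put $h=\lceil \frac n2\rceil$ and
$$\V={\rm span}\,\{E_{i,i+h},\ E_{i+h,i}\,|\,1\le i\le n-h\}.$$

The first lemma rests on a familiar use of partial sums. A multiplicative version of this device serves to factor unitary matrices into symmetries (cf.\ \cite{Ra}).

\begin{lemma}\label{l1}
Every trace zero matrix $A\in M_n(\C)$ is a sum of two matrices, each of which is similar to a matrix in $\V$.
\end{lemma}

\begin{proof}
By the Jordan normal form, we may assume that $A$ is upper bidiagonal, with diagonal $a_1,\dots,a_n$ and superdiagonal $\varepsilon_1,\dots,\varepsilon_{n-1}$. Put $s_i=a_1+\dots+a_i$ and
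$$K_i=s_i(E_{ii}-E_{i+1,i+1})+\varepsilon_iE_{i,i+1},\qquad 1\le i\le n-1.$$
Since $s_n=0$, the sum of the $K_i$ telescopes to $A$. Thus
\begin{equation}\label{split}
A=A'+A'',\qquad A'=K_1+K_3+\cdots,\qquad A''=K_2+K_4+\cdots.
\end{equation}
For $n=4$, for instance, this reads
$$
A=\left[\begin{matrix} s_1&\varepsilon_1&0&0\\ 0&-s_1&0&0\\ 0&0&s_3&\varepsilon_3\\ 0&0&0&-s_3\end{matrix}\right]
+\left[\begin{matrix} 0&0&0&0\\ 0&s_2&\varepsilon_2&0\\ 0&0&-s_2&0\\ 0&0&0&0\end{matrix}\right].
$$
Each of $A'$ and $A''$ has at most $\lfloor\frac n2\rfloor=n-h$ disjoint $2\times2$ blocks of trace zero along the diagonal, and zeros elsewhere. A nonzero block is nonscalar, hence similar to its companion matrix, which has zero diagonal. We may therefore conjugate every block to the form $\left[\begin{smallmatrix}0&*\\ *&0\end{smallmatrix}\right]$. The pairs $\{i,i+h\}$, $1\le i\le n-h$, are disjoint, so a permutation of the basis moves the $i$th block to the rows and columns $i$ and $i+h$. The result lies in $\V$.
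\end{proof}

In the next lemma we add upper and lower triangular parts to the same block diagonal matrix. This idea is taken from \cite{BS}.

\begin{lemma}\label{l2}
If no eigenvalue of $B\in M_n(\C)$ has multiplicity greater than $h$, then every $C\in\V$ is a difference of two matrices similar to $B$.
\end{lemma}

\begin{proof}
We may assume that $B=\diag(B_1,\dots,B_r)$, where each $B_j$ has a single eigenvalue $\lambda_j$ and the $\lambda_j$ are distinct. The blocks have size at most $h$, so the indices $i$ and $i+h$ never belong to the same block. Let $C_+$ and $C_-$ be the parts of $C$ above and below the diagonal. Then
$$C=(B+C_+)-(B-C_-),$$
and both terms are block triangular with diagonal blocks $B_1,\dots,B_r$.

Any such matrix $M$ is similar to $B$. Indeed, for $p\ge1$, all diagonal blocks of the block triangular matrix $(M-\lambda_jI)^p$ except the $j$th are invertible. Using them as pivots clears all off-diagonal blocks, so $(M-\lambda_jI)^p$ has the same rank as $(B-\lambda_jI)^p$. These ranks determine the Jordan form.
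\end{proof}

The two lemmas immediately give the following theorem. With the bound $\frac n2$ in place of $\lceil\frac n2\rceil$, it is the central result of \cite[Section 2]{BS}.

\begin{theorem}\label{orbit}
If no eigenvalue of $B\in M_n(\C)$ has multiplicity greater than $\lceil\frac n2\rceil$, then every trace zero matrix in $M_n(\C)$ equals $(B'-B'')+(B'''-B'''')$ for some $B',B'',B''',B''''$ similar to $B$.
\end{theorem}

The statement of the last lemma is due to Bre\v sar \cite[Theorem 3.8]{B}. Our proof is a concrete form of the leading term argument for skew polynomials, used by Amitsur \cite{Am} and in \cite[Section 2]{KMR}. The matrices $U$ and $V$ in it are Sylvester's clock and shift matrices, which were applied to images of polynomials in \cite{DK}.

\begin{lemma}\label{l3}
If $f$ takes a nonscalar value on $\A=M_n(\C)$, then $f(\A)$ contains a matrix with no eigenvalue of multiplicity greater than $\frac n2$.
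\end{lemma}

\begin{proof}
Let $\omega$ be a primitive $n$th root of unity, let $U=\diag(\omega,\omega^2,\dots,\omega^n)$, and let $V$ be the cyclic shift $e_k\mapsto e_{k+1}$ of the standard basis. Then
\begin{equation}\label{uv}
UV=\omega VU.
\end{equation}
Every $E_{kk}$ is a polynomial in $U$, and every matrix unit is some $E_{kk}$ times a power of $V$. Hence $U$ and $V$ generate $\A$.

Choose $A_1,\dots,A_m$ with $f(A_1,\dots,A_m)$ nonscalar, write $A_k=p_k(U,V)$ with $p_k\in\C\langle X_1,X_2\rangle$, and put $g=f(p_1,\dots,p_m)$. Then $g(\A)\subseteq f(\A)$ and $g(U,V)$ is nonscalar. Fix an integer $N>\deg g$. Sorting the letters of each monomial of $g$ by means of \eqref{uv}, we find $c_{ij}\in\C$ such that
$$B(t):=g(tU,t^NV)=\sum_{0\le i,j<N}t^{\,i+Nj}\,c_{ij}U^iV^j\qquad (t\in\C).$$
The exponents $i+Nj$ are distinct. Since $B(1)$ is nonscalar, so is at least one coefficient $c_{ij}U^iV^j$. Let $W$ be the nonscalar coefficient with the smallest exponent $d$. Then
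\begin{equation}\label{lead}
B(t)=\alpha(t)I+t^d\bigl(W+tR(t)\bigr)
\end{equation}
for a scalar polynomial $\alpha$ and a matrix polynomial $R$.

Being nonscalar, $W$ fails to commute with some $S\in\{U,V\}$. By \eqref{uv}, $SWS^{-1}=\zeta W$ for a scalar $\zeta$, and so $\zeta\ne1$. As $W$ is invertible, each eigenvalue $\lambda$ of $W$ is accompanied by a different eigenvalue $\zeta\lambda$ of the same multiplicity. Hence all multiplicities are at most $\frac n2$. By the continuity of eigenvalues, this remains true for $W+tR(t)$ when $t\ne0$ is small. By \eqref{lead}, it is then true for $B(t)\in f(\A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The assumption says that $f$ takes a nonscalar value. Let $B\in f(\A)$ be given by Lemma \ref{l3}. Conjugating the arguments of $f$ conjugates its value, so $f(\A)$ contains all matrices similar to $B$. Now apply Theorem \ref{orbit}.
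\end{proof}

\section{Proof of Theorem \ref{main2}}\label{s3}

We start from the same commutation relation as \cite[Section 3]{BS}, and finish by looking at three eigenvalues.

\begin{proof}[Proof of Theorem \ref{main2}]
Suppose that the trace zero matrix
$$D=\diag(1,2,-3,0,\dots,0)$$
is a linear combination of two values of $f$. Then $D=u+v$, where $u^2$ and $v^2$ are scalar matrices. It follows that $u$ and $v$ commute with $uv+vu$, and hence with $D^2$. As $1,4,9$ are simple eigenvalues of $D^2$, the vectors $e_1,e_2,e_3$ are eigenvectors of both $u$ and $v$, say $ue_i=x_ie_i$ and $ve_i=y_ie_i$. Since $u^2$ and $v^2$ are scalar, $x_i=\pm x_1$ and $y_i=\pm y_1$. So each of the three numbers $(x_i+y_i)^2$ equals $(x_1+y_1)^2$ or $(x_1-y_1)^2$. But these three numbers are $1,4,9$, a contradiction.
\end{proof}

\section{Related results and an open problem}\label{s4}

In this section $\A=M_n(\C)$ with $n\ge2$. Following \cite{BM}, let $W_\A$ be the least $k$ such that, for every polynomial $f$, each matrix in the linear span of $f(\A)$ is a linear combination of $k$ values of $f$. The bounds recorded in \cite{BM} are $W_\A\le5$, and $W_\A\ge3$ if $n>2$ and $\A$ has a $2$-central polynomial. We improve both by one.

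We will use a consequence of Lemma \ref{l3} and the continuity of eigenvalues. If $f$ takes a nonscalar value, then the set $\Omega_f$ of tuples in $\A^m$ at which $f$ has no eigenvalue of multiplicity greater than $\frac n2$ is nonempty and open. Hence no nonzero polynomial function on $\A^m$ vanishes on all of $\Omega_f$.

\subsection{Linear combinations of four values}
Here we need one outside result, Amitsur's theorem \cite[Theorem 3.2.6]{Ro}: the algebra generated by $m\ge2$ generic $n\times n$ matrices is a domain, and its central quotients form a division algebra of dimension $n^2$ over its center $Z$. The elements of $Z$ are scalar rational functions of the entries of the generic matrices. The last step of the next proof is a $2\times2$ version of \cite[Lemma 3.3]{BV}.

\begin{theorem}\label{four}
For every $f\in\C\langle\mathcal X\rangle$, each matrix $T$ in the linear span of $f(\A)$ is a linear combination of four values of $f$.
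\end{theorem}

\begin{proof}
We may assume that $m\ge2$, that $f$ takes a nonscalar value, and, by Theorem \ref{main}, that $\tr T\ne0$. Then $\tr f$ is a nonzero polynomial function on $\A^m$. By Amitsur's theorem, the minimal polynomial over $Z$ of the generic value of $f$ is irreducible, so its discriminant is nonzero. Specializing, we see that the values of $f$ are diagonalizable outside the zero set of a nonzero polynomial function. A suitable point of $\Omega_f$ therefore gives a diagonalizable $B\in f(\A)$ with $\tr B\ne0$ and all multiplicities at most $\frac n2$.

List the eigenvalues of $B$ with equal ones next to each other, and pair the $i$th with the $(i+h)$th. This shows that we may take $B=\diag(b_1,\dots,b_n)$ with $b_i\ne b_{i+1}$ for every odd $i<n$. After scaling and conjugating $T$, we may also assume that $\tr T=2\tr B$ and that $T$ is upper bidiagonal. Write $T-2B=A'+A''$ as in \eqref{split}. As in Section \ref{s2}, $A''$ is a difference of two matrices similar to $B$. It remains to show that $2B+A'$ is a sum of two such matrices.

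The matrix $2B+A'$ is block diagonal. It has a $2\times2$ block $M$ of trace $2(b_i+b_{i+1})$ for each odd $i<n$, and a last block $b_n+b_n$ if $n$ is odd. Since $b_i\ne b_{i+1}$, it suffices to write $M$ as a sum of two matrices with eigenvalues $b_i,b_{i+1}$. If $M$ is scalar, then $M=\diag(b_i,b_{i+1})+\diag(b_{i+1},b_i)$. Otherwise, take a nonzero vector $x$ that is not an eigenvector of $M$. In the basis $x,\ Mx-2b_ix$, the diagonal of $M$ is $2b_i,2b_{i+1}$. So in this basis $M$ is the sum of an upper and a lower triangular matrix, both with diagonal $b_i,b_{i+1}$.
\end{proof}

\subsection{Linear combinations of three values}
The next argument is in the spirit of Wang and Wu's obstruction to sums of three square-zero matrices \cite{WW}. The matrix $I-nE_{11}$ was used for a similar purpose in \cite[Section 2]{BS2}.

\begin{theorem}\label{three}
If $n>6$ and $f$ is $2$-central for $\A$, then the trace zero matrix $I-nE_{11}$ is not a linear combination of three values of $f$.
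\end{theorem}

\begin{proof}
The eigenvalues of a value of $f$ lie in a set of the form $\{c,-c\}$. On $\Omega_f$ both must have multiplicity $\frac n2$. Hence $\tr f$ vanishes on $\Omega_f$, and therefore everywhere. Suppose, then, that $I-nE_{11}=u+v+w$, where $u,v,w$ have trace zero and scalar squares.

A word in $u,v$ of odd length at least $3$, read cyclically, has two equal adjacent letters. By induction, every word of odd length has trace zero. Thus all odd powers of
$$M=u+v=I-w-nE_{11}$$
have trace zero. By Newton's identities, $M$ and $-M$ have the same eigenvalues, counted with multiplicity.

Write $w^2=c^2I$ with ${\rm Re}\,c\ge0$. If $c\ne0$, then the eigenspaces of $w$ for $c$ and $-c$ have dimension $\frac n2$. Since $E_{11}$ has rank one, $1-c$ and $1+c$ are eigenvalues of $M$ of multiplicity at least $\frac n2-1$, and hence so is $-1-c$. These three numbers are distinct, so $3(\frac n2-1)\le n$, that is, $n\le6$.

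If $c=0$, then $\ker E_{11}\cap\ker E_{11}w$ is a $w$-invariant subspace of dimension at least $n-2$, on which $M$ agrees with the unipotent matrix $I-w$. So $1$, and hence also $-1$, has multiplicity at least $n-2$, and $n\le4$. Both cases contradict $n>6$.
\end{proof}

Theorem \ref{three} answers \cite[Question 4.4]{BS} in the negative, and Theorem \ref{four} shows that five can be lowered to four in \cite[Question 4.6]{BS}. It cannot be lowered to three there: with $f$ as in Theorem \ref{three}, a trace zero linear combination of three values of $1+f$ is also a linear combination of three values of $f$.

We conclude that $W_\A\le4$ for every $n$, with equality when $n>6$ is even and not divisible by $8$. The following remains open.

\begin{question}
What is $W_\A$ for the other values of $n$?
\end{question}

\end{document}
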